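\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\NO}{\textsf{NO}}
\newcommand{\cor}{\textsc{Connected Obstacle Removal}}
\newcommand{\cpath}{\textsc{Colored Path}$^\star$}
\newcommand{\oct}{\textsc{Odd Cycle Transversal}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Removing Connected Obstacles in the Plane\\ by Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one travel between two given points of the plane while touching no more
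than $k$ members of a given family of connected obstacles? Eiben and Lokshtanov
showed that this can be decided in time $k^{O(k^3)}n^{O(1)}$, where $n$ is the
number of regions formed by the obstacles. Kumar, Lokshtanov, Saurabh, Suri and
Xue later gave a simpler and faster solution by a reduction to \oct. We give a
short direct proof of the theorem, with running time $3^k(k+n)^{O(1)}$. It rests
on one observation: any path that touches $\ell$ obstacles can be turned into an
optimal path by solving $3^\ell$ instances of bipartite matching.
\end{abstract}

\section{Introduction}

An instance of \cor{} consists of two points $s$ and $t$ in the plane, a finite
family of connected obstacles, and an integer $k$. The question is whether some
curve from $s$ to $t$ meets at most $k$ of the obstacles, where an obstacle
counts once no matter how often it is met.\footnote{We use the model
of~\cite{EL20}. Obstacles are given by closed curves and may or may not include
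their interiors. Their borders are thickened so that obstacles that meet do so in
a two-dimensional set, and the resulting subdivision of the plane can be computed
in polynomial time. Our running times start from this subdivision.}
The problem is known as \textsc{Barrier Resilience} in the study of sensor
networks~\cite{KLSS18,KLA07} and as \textsc{Minimum Constraint Removal} in
robotics~\cite{Hauser14}. It is \textsf{NP}-hard already for line
segments~\cite{ACGK17}, and it admits a constant factor
approximation~\cite{KLSS21}.

Let $n$ be the number of regions into which the obstacles divide the plane. Eiben
and Lokshtanov~\cite{EL20} proved that the problem is fixed-parameter tractable
(\FPT) in $k$, with running time $k^{O(k^3)}n^{O(1)}$. This paper gives a short
proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:geom}
\cor{} can be solved in time $3^k(k+n)^{O(1)}$, and hence in time
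$k^{O(k^3)}n^{O(1)}$.
\end{theorem}

Like~\cite{EK18,EL20}, we work with a graph formulation. Let $G$ be a graph in
which each vertex $v$ carries a set $\chi(v)\subseteq C$ of \emph{colors}. A path
$P$ \emph{uses} the colors in $\chi(P)=\bigcup_{v\in V(P)}\chi(v)$. We call $G$
\emph{color-connected} if the vertices carrying any one color induce a connected
subgraph. \cpath{} asks whether a color-connected planar graph has an $s$-$t$
path that uses at most $k$ colors. To pass from obstacles to colors, let $G$ be
the dual of the subdivision, and let the colors of a region be the obstacles that
contain it. This graph is planar and has $n$ vertices, and it is color-connected
because the obstacles are connected. A curve from $s$ to $t$ that avoids a given
set of obstacles exists exactly when $G$ has a path between the regions of $s$
and $t$ that avoids the corresponding colors.

\paragraph{Related Work in Parameterized Algorithms, and What Is Simplified.}
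Korman et al.~\cite{KLSS18} gave \FPT{} algorithms for unit disks and for
similarly sized fat obstacles of bounded ply. Eiben and Kanj~\cite{EK18} solved
\cpath{} with either the treewidth or the length of the path as an additional
parameter. They also showed that the problem becomes \textsf{W}[1]-hard without
planarity or without color-connectivity. The general result of~\cite{EL20} is
proved by pruning families of partial solutions. It uses a tailored notion of
representative sets, the sunflower lemma, and an analysis of how many
color-disjoint paths can intersect in the plane.

The closest work, and the simplest previous proof that we know, is due to Kumar,
Lokshtanov, Saurabh, Suri and Xue~\cite{KLSSX22}. They fix a reference curve from
$s$ to $t$ and build a multigraph on the obstacles, whose edges are labeled by
crossing parities with this curve. By tracing the boundary of a region and
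rerouting it through reference points of the obstacles, they prove that a set of
obstacles separates $s$ from $t$ exactly when it spans an odd-labeled cycle. They
then remove the labels by subdividing edges, and call an \FPT{} algorithm for
\oct. That algorithm needs its own proof. In the standard
one~\cite{RSV04,Huffner09,LSS09}, this involves a further auxiliary graph and a
second equivalence, between transversals and vertex separators. This route
already gives the base $3$, and with the LP-based algorithm of~\cite{LNRRS14} it
gives $2.3146$. Our contribution is therefore the proof and not the running time.

We borrow three ideas. Measuring parity against a reference curve comes
from~\cite{CG16,KLSSX22}, and our two signings of a color are a form of the two
lifts of an obstacle to the double cover of~\cite{SN25}. Iterative compression,
with three choices for each element of the old solution, comes
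from~\cite{RSV04,Huffner09}. Carrying out a compression step by vertex cover
computations in bipartite graphs is due, for \oct, to Krithika and
Narayanaswamy~\cite{KN13}.

The simplification comes from two choices. First, \emph{the reference curve is
the solution that is being compressed}. Parity is then trivial on every obstacle
that this solution avoids, so the bipartite graph appears immediately. Second, we
put signs on faces, and so obtain a new path as a symmetric difference. We never
have to describe the sets of obstacles that separate $s$ from $t$, and odd cycles
play no role. What remains is one auxiliary graph and one equivalence
(Lemma~\ref{lem:equiv}). The only outside results used are the Jordan curve
theorem and the computation of a maximum independent set in a bipartite graph.

\subsection{Overview of the Algorithm}

We insert the colors one at a time and maintain an optimal path $P$. After an
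insertion $P$ uses at most $k+1$ colors, and we have to make it optimal again.

Every other $s$-$t$ path is obtained from $P$ by giving each face a sign and
toggling the edges between faces of opposite signs. Because a color $c$ is
connected, there are at most two ways to sign the faces around $c$ so that the
result avoids $c$. Avoiding as many colors as possible thus means choosing as
many of these local signings as possible, no two of which disagree on a face.
This is an independent set problem. For a color that $P$ does not use, the two
signings are ``all plus'' and ``all minus'', and signings of these two kinds form
a bipartite graph. Brute force is needed only for the colors of $P$.

\section{Preliminaries}

We refer to~\cite{CFKLMPPS15} for parameterized complexity and
to~\cite{Diestel} for graph theory. The symmetric difference of two sets is
written $A\sd B$. We use the following classical consequence of K\H{o}nig's
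theorem and the augmenting path algorithm.

\begin{lemma}[see~{\cite[Section~2.1]{Diestel}}]\label{lem:konig}
A maximum independent set of a bipartite graph can be found in polynomial time,
by one maximum matching computation.
\end{lemma}

\paragraph{Graphs.}
Let $G$ be a plane graph with set of faces $F$. In symmetric differences we
identify a path with its edge set. An edge set is \emph{even} if it contains an
even number of edges at every vertex. For a map $z\colon F\to\{+,-\}$, let
$\partial z$ be the set of edges whose two sides receive different signs. The
next observation is standard, and it is our only use of planarity.

\begin{observation}\label{obs:toggle}
Let $P$ be an $s$-$t$ path in a plane graph, where $s\ne t$.
\begin{enumerate}
\item[(a)] Every $s$-$t$ path equals $P\sd\partial z$ for some
$z\colon F\to\{+,-\}$.
\item[(b)] For every $z\colon F\to\{+,-\}$, the set $P\sd\partial z$ contains an
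$s$-$t$ path.
\end{enumerate}
\end{observation}

\begin{proof}
(a) If $Q$ is an $s$-$t$ path, then $P\sd Q$ is even, so it is an edge-disjoint
union of cycles. Give a face the sign $+$ if it lies inside an even number of
these cycles, and $-$ otherwise. The sign changes across an edge exactly when the
edge lies on one of the cycles. Hence $\partial z=P\sd Q$.

(b) The sign changes an even number of times as we go around a vertex, so
$\partial z$ is even. Thus $s$ and $t$ are the only vertices of odd degree in
$P\sd\partial z$. Every component has an even number of such vertices, so $s$
and $t$ lie in the same component.
\end{proof}

\paragraph{Colored Path$^\star$.}
Let $(G,C,\chi,s,t,k)$ be an instance with $n=|V(G)|$, and fix a plane drawing of
$G$. An $s$-$t$ path is \emph{optimal} if no $s$-$t$ path uses fewer colors. The
instance is trivial if $s=t$ or if $G$ has no $s$-$t$ path. Otherwise we may
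discard the components not containing $s$, and then the colors that occur
nowhere. This justifies the following.

\begin{assumption}\label{ass}
The graph $G$ is connected, $s\neq t$, and every color of $C$ occurs on some
vertex.
\end{assumption}

To state running times in terms of $k$ and $n$ alone, we also arrange that
$|C|\le(k+1)n$. Call a vertex \emph{heavy} if it has more than $k$ colors.
Discard the colors that occur only on heavy vertices, and give each heavy vertex
$k+1$ new colors of its own. This preserves color-connectivity and does not
change which paths use at most $k$ colors.

\section{FPT algorithm for Colored Path$^\star$}

The algorithm is driven by the following lemma.

\begin{lemma}\label{lem:compress}
Let $G$ be a color-connected plane graph satisfying Assumption~\ref{ass}. Given
an $s$-$t$ path $P$ that uses $\ell$ colors, an optimal $s$-$t$ path can be
computed in time $3^\ell(n+|C|)^{O(1)}$.
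\end{lemma}

\subsection{Algorithm assuming Lemma~\ref{lem:compress}}

Write $C=\{c_1,\dots,c_m\}$, and for $0\le i\le m$ let
$\chi_i(v)=\chi(v)\cap\{c_1,\dots,c_i\}$. Passing from $\chi$ to $\chi_i$ leaves
the vertex set of each remaining color unchanged, so Lemma~\ref{lem:compress}
applies to every $\chi_i$.

\begin{algorithm}[ht]
\KwData{An instance $(G,C,\chi,s,t,k)$ of \cpath}
\KwResult{An $s$-$t$ path using at most $k$ colors, or \NO{} if there is none}
$P\gets$ any $s$-$t$ path\;
\For{$i=1,\dots,m$}{
  $P\gets$ an optimal path for $\chi_i$, computed from $P$ by
  Lemma~\ref{lem:compress}\;
  \lIf{$|\chi_i(P)|>k$}{\Return \NO}
}
\Return $P$\;
\caption{Inserting the colors one at a time}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:graph}
Algorithm~\ref{alg} solves \cpath{} in time $3^k(k+n)^{O(1)}$.
\end{theorem}

\begin{proof}
If round $i$ returns \NO, then every $s$-$t$ path uses more than $k$ colors under
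$\chi_i$, and hence under $\chi$. Otherwise $|\chi_i(P)|\le k$ after round $i$,
and this also holds initially for $i=0$. As $\chi_m=\chi$, a returned path is a
solution. Moreover, round $i$ starts with
$|\chi_i(P)|\le|\chi_{i-1}(P)|+1\le k+1$. So each of the at most $(k+1)n$ rounds
takes time $3^{k+1}(k+n)^{O(1)}$.
\end{proof}

Applying Theorem~\ref{thm:graph} to the dual of the subdivision, as described in
the introduction, gives Theorem~\ref{thm:geom}.

\subsection{Proof of Lemma~\ref{lem:compress}}

Fix the path $P$. For a color $c$, let $E_c$ be the set of edges, and $F_c$ the
set of faces, that are incident with a vertex of color $c$. Both sides of an edge
of $E_c$ belong to $F_c$. Since $s\ne t$, an $s$-$t$ path uses $c$ exactly when
it has an edge in $E_c$.

\subsubsection{Paths as Independent Sets}

\begin{definition}
A \emph{signing} of a color $c$ is a map $\sigma\colon F_c\to\{+,-\}$ such that,
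for every $e\in E_c$, the two sides of $e$ receive different signs if and only if
$e$ lies on $P$.
\end{definition}

The definition says that $\partial z$ and $P$ agree on $E_c$ whenever $z$ extends
$\sigma$. In other words, for every $z\colon F\to\{+,-\}$,
\begin{equation}\label{eq:key}
z|_{F_c}\text{ is a signing of }c
\quad\Longleftrightarrow\quad
P\sd\partial z\text{ has no edge in }E_c .
\end{equation}

\begin{observation}\label{obs:two}
Every color $c$ has at most two signings, and they can be found in polynomial
time. If $c\notin\chi(P)$, they are the two constant maps.
\end{observation}

\begin{proof}
In a signing, the sign on one side of an edge of $E_c$ determines the sign on the
other side. Going around a vertex $v$ of color $c$ we cross only edges of $E_c$,
so the sign of one face at $v$ determines the signs of all faces at $v$. Adjacent
vertices share a face, and the vertices of color $c$ induce a connected subgraph.
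Hence the sign of one face of $F_c$ determines the whole signing. We try both
values, propagate them, and check the results. If $c\notin\chi(P)$, then no edge
of $E_c$ lies on $P$, so both constant maps are signings.
\end{proof}

The \emph{conflict graph} $H$ has a vertex $(c,\sigma)$ for each color $c$ and
each signing $\sigma$ of $c$. Two vertices are adjacent if their signings give
opposite signs to some face. In particular, two signings of the same color are
adjacent. By Observation~\ref{obs:two}, $H$ can be built in polynomial time.

\begin{lemma}\label{lem:equiv}
Every $s$-$t$ path $Q$ gives an independent set of $H$ of size $|C|-|\chi(Q)|$.
Conversely, from an independent set $I$ of $H$ one can compute, in polynomial
time, an $s$-$t$ path that uses at most $|C|-|I|$ colors.
\end{lemma}

\begin{proof}
Write $Q=P\sd\partial z$ by Observation~\ref{obs:toggle}(a). By~\eqref{eq:key},
$z|_{F_c}$ is a signing of $c$ for each $c\notin\chi(Q)$. These signings are
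restrictions of a single map, so no two of them conflict.

Conversely, the signings in $I$ belong to $|I|$ different colors, and they agree
wherever their domains overlap. So they have a common extension
$z\colon F\to\{+,-\}$. By Observation~\ref{obs:toggle}(b), a graph search finds
an $s$-$t$ path in $P\sd\partial z$. By~\eqref{eq:key}, this path uses none of
the $|I|$ colors.
\end{proof}

\subsubsection{Finishing the Proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
By Lemma~\ref{lem:equiv}, it suffices to find a maximum independent set of $H$.
Let $X$ be the set of vertices $(c,\sigma)$ with $c\in\chi(P)$. By
Observation~\ref{obs:two}, every signing outside $X$ is constantly $+$ or
constantly $-$. Two signings of the same kind never conflict, so $H-X$ is
bipartite.

For each of the $\ell$ colors of $P$, an independent set contains either none or
one of its at most two signings. So we can list the independent sets
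$Y\subseteq X$ by trying at most $3^\ell$ choices. For each $Y$, delete the
neighbors of $Y$ from $H-X$, and find a maximum independent set $I_Y$ of the
remaining bipartite graph by Lemma~\ref{lem:konig}. Then $Y\cup I_Y$ is a largest
independent set among those that meet $X$ in exactly $Y$. The largest of the sets
$Y\cup I_Y$ is therefore a maximum independent set of $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGK17}
H.~Alt, S.~Cabello, P.~Giannopoulos, and C.~Knauer.
Minimum cell connection in line segment arrangements.
\emph{Int. J. Comput. Geom. Appl.}, 27(3), 2017.

\bibitem{CG16}
S.~Cabello and P.~Giannopoulos.
The complexity of separating points in the plane.
\emph{Algorithmica}, 74(2):643--663, 2016.

\bibitem{CFKLMPPS15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

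\bibitem{Diestel}
R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{EK18}
E.~Eiben and I.~Kanj.
How to navigate through obstacles?
In \emph{ICALP 2018}. arXiv:1712.04043.

\bibitem{EL20}
E.~Eiben and D.~Lokshtanov.
Removing connected obstacles in the plane is FPT.
In \emph{SoCG 2020}, LIPIcs 164, 39:1--39:14. arXiv:2002.01218.

\bibitem{Hauser14}
K.~Hauser.
The minimum constraint removal problem with three robotics applications.
\emph{Int. J. Robotics Res.}, 33(1):5--17, 2014.

\bibitem{Huffner09}
F.~H\"uffner.
Algorithm engineering for optimal graph bipartization.
\emph{J. Graph Algorithms Appl.}, 13(2):77--98, 2009.

\bibitem{KLSS18}
M.~Korman, M.~L\"offler, R.~I. Silveira, and D.~Strash.
On the complexity of barrier resilience for fat regions and bounded ply.
\emph{Comput. Geom.}, 72:34--51, 2018.

\bibitem{KN13}
R.~Krithika and N.~S. Narayanaswamy.
Another disjoint compression algorithm for odd cycle transversal.
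\emph{Inf. Process. Lett.}, 113, 2013. arXiv:1303.1671.

\bibitem{KLSS21}
N.~Kumar, D.~Lokshtanov, S.~Saurabh, and S.~Suri.
A constant factor approximation for navigating through connected obstacles in the
plane. In \emph{SODA 2021}. arXiv:2011.14463.

\bibitem{KLSSX22}
N.~Kumar, D.~Lokshtanov, S.~Saurabh, S.~Suri, and J.~Xue.
Point separation and obstacle removal by finding and hitting odd cycles.
In \emph{SoCG 2022}, article 52. arXiv:2203.08193.

\bibitem{KLA07}
S.~Kumar, T.~H. Lai, and A.~Arora.
Barrier coverage with wireless sensors.
\emph{Wireless Networks}, 13(6):817--834, 2007.

\bibitem{LNRRS14}
D.~Lokshtanov, N.~S. Narayanaswamy, V.~Raman, M.~S. Ramanujan, and S.~Saurabh.
Faster parameterized algorithms using linear programming.
\emph{ACM Trans. Algorithms}, 11(2), article 15, 2014.

\bibitem{LSS09}
D.~Lokshtanov, S.~Saurabh, and S.~Sikdar.
Simpler parameterized algorithm for OCT.
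In \emph{IWOCA 2009}, LNCS 5874, 380--384.

\bibitem{RSV04}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.}, 32(4):299--301, 2004.

\bibitem{SN25}
J.~Spalding-Jamieson and A.~M. Naredla.
Separating two points with obstacles in the plane: improved upper and lower
bounds. arXiv:2504.17289, 2025.

\end{thebibliography}

\end{document}
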